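\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\begin{document}

\title[Vanishing theorems without lifting]{Frobenius amplitude and vanishing theorems without lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

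\begin{abstract}
Arapura's vanishing theorem for coherent sheaves in characteristic $p$ assumes that the variety lifts modulo $p^2$ and has dimension less than $p$. We extend it to all smooth projective varieties in every positive characteristic. The obstruction to decomposing the de Rham complex need not vanish. Instead we measure the positivity of a complex from which it comes. If this complex is semipositive, the original conclusion holds unchanged. Otherwise there is a correction term. When the complex is a shifted vector bundle, a choice which is always available, we find the optimal coefficient of this term in every bidegree.
\end{abstract}

\maketitle

\tableofcontents

Let $X$ be a smooth projective variety of dimension $n$ over a perfect field $k$ of characteristic $p>0$, and let $D$ be a reduced divisor with simple normal crossings. In \cite{A1}, Arapura attached to a coherent sheaf $\E$ a number $\phi(\E,D)$, its Frobenius amplitude relative to $D$. His main theorem says that
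\begin{equation}\label{eq:arapura}
H^a(X,\Omega_X^b(\log D)(-D)\otimes\E)=0\quad\text{for } a+b>n+\phi(\E,D),
\end{equation}
provided that $p>n$ and $(X,D)$ lifts to $W_2(k)$. These hypotheses enter only through the theorem of Deligne and Illusie \cite{DI} that the complex $K=F_*\Omega_X^\bullet(\log D)$ decomposes. More is now known about when it does. Petrov showed that a lifting is not enough when $n>p$ \cite{P1}, and that the de Rham complex of a quasi-$F$-split variety decomposes in every dimension \cite{P2}. Ishizuka and Yoshikawa \cite{IY} showed that $K$ decomposes exactly when $O_X\to K$ has a left inverse in the derived category. They call such pairs log HT-split. Arapura's argument gives (\ref{eq:arapura}) for all of them, and as far as we know this is the present extent of the theorem. All these pairs lift to $W_2(k)$. Raynaud's surfaces \cite{R} show that (\ref{eq:arapura}) cannot hold without some hypothesis or correction.

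Our aim is to supply a weaker hypothesis, and the correction. Let $T=T_X(-\log D)$, and let $\kappa\in H^2(X,T)$ be the obstruction to lifting $(X,D)$. Rather than assume that $\kappa=0$, we choose a map $\alpha:T\to Q$ to a two term complex which kills the obstruction, and study its cone $W$. We call $\alpha$ a splitting map. For $p\ge n$ this means simply that $\alpha(\kappa)=0$. For smaller $p$ the definition also takes higher obstructions into account. The identity of $T$ is a splitting map exactly when $(X,D)$ is log HT-split, and then $W=0$. At the other extreme, $T\to 0$ is a splitting map for every pair, and then $W=T[1]$.

The main result is theorem~\ref{thm:main}. If $W$ is semipositive in a suitable Frobenius sense, then (\ref{eq:arapura}) holds exactly as stated. More generally, suppose that $W$ becomes semipositive after twisting by a nef divisor $A$. Then
$$H^{n-i}(X,\Omega_X^{n-j}(\log D)(-D)\otimes\E)=0\quad\text{for } i+j<n-\phi(\E\tw{-cA},D),$$
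where $\E\tw{-cA}$ is a fractional twist. One can always take $c=i+2j$. If $W[-1]$ is a vector bundle, as it is for $T\to 0$, one can take
$$c=c(i,j)=\begin{cases} j+\dfrac i2 & \text{for $i$ even,}\\[2mm] j+\dfrac{i-1}2+\dfrac1p & \text{for $i$ odd.}\end{cases}$$
Theorem~\ref{thm:sharp} shows that $c(i,j)$ cannot be lowered, for any $p$, any $n$ and any $(i,j)$ with $i+j<n$.

Here is a typical consequence with no correction term (corollary~\ref{cor:sub}). Let $X$ be a smooth complete intersection of nef divisors in a projective HT-split variety, and suppose that the components of $D$ are nef. Then (\ref{eq:arapura}) holds for all coherent sheaves on $X$, although neither $X$ nor $D$ is assumed to lift. Example~\ref{ex:nonlift} gives varieties in every positive characteristic and every dimension $n\ge 2$ which do not lift to $W_2(k)$, and for which the main theorem yields (\ref{eq:arapura}). We do not know whether (\ref{eq:arapura}) for all $\E$ forces the existence of a splitting map with semipositive cone. Nor do we claim that the cruder coefficient $i+2j$ is optimal.

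The plan of the proof, a repeated passage to Frobenius pullbacks, comes from Deligne, Illusie and Raynaud by way of \cite{A1}. The decomposition of $K$ is replaced by theorem~\ref{thm:decomp}. For $\alpha=\mathrm{id}$ this is the theorem of Ishizuka and Yoshikawa, which they prove using the de Rham stack. We use the $p$-curvature directly, in the spirit of \cite{OV}. For $Q=0$, the argument is an analogue of the spectral sequence relating ordinary and restricted Lie algebra cohomology \cite{FP}.

\section{Amplitude of complexes}

We keep the notation $k,X,D,n,T,K$ of the introduction, with $n\ge1$, and write $\Omega^j=\Omega_X^j(\log D)$. The absolute Frobenius is denoted by $F$. Unless stated otherwise, a complex is an object of the bounded derived category of coherent sheaves on $X$, and operations on complexes are derived. A complex is \emph{in degrees $\le m$} if its cohomology sheaves vanish above $m$. It can then be represented by a bounded complex of vector bundles in those degrees.

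For $G$ in degrees $\le 0$, let $S^aG$ and $\wedge^aG$ be the derived symmetric and exterior powers. They are computed by applying the usual functors to the simplicial object attached to any complex of vector bundles in degrees $\le0$ representing $G$. They commute with pullback, and are homogeneous of degree $a$ with respect to twisting by line bundles. We need three standard facts \cite[I.4, V.4]{I}, \cite[1.2]{KS}.
\begin{itemize}
\item[(S1)] $S^a(G[1])\cong(\wedge^aG)[a]$.
\item[(S2)] If $G'\to G\to G''$ is an exact triangle of complexes in degrees $\le 0$, then $S^jG$ is an iterated extension of the complexes $S^aG'\otimes S^{j-a}G''$, $0\le a\le j$.
\item[(S3)] If $Q=[Q^{-1}\to Q^0]$ is a complex of vector bundles, then $\wedge^aQ$ is represented by the Koszul complex
$$\Gamma^aQ^{-1}\to \Gamma^{a-1}Q^{-1}\otimes Q^0\to\cdots\to\wedge^aQ^0$$
in degrees $-a,\ldots,0$, where $\Gamma$ denotes divided powers.
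\end{itemize}

Following \cite{A1}, the \emph{$F$-amplitude} $\phi(G)$ of a complex is the least $l\ge 0$ such that, for every vector bundle $\F$,
$$H^i(X,F^{e*}G\otimes\F)=0\quad\text{for } i>l\text{ and } e\gg0.$$
We call $G$ \emph{$F$-ample} if $\phi(G)=0$. Thus $\phi(G)\le l$ if and only if $G[l]$ is $F$-ample.

A \emph{fractional divisor} is a divisor with coefficients in $\Z[1/p]$. For such a divisor $A$, put
$$\phi(G\tw A)=\phi\big((F^{e*}G)(p^eA)\big),$$
where $e$ is chosen so that $p^eA$ is integral. Put also
$$\phi(G\tw A,D)=\min_\Delta\,\phi(G\tw{A-\Delta}),$$
where $\Delta$ runs over the fractional divisors supported on $D$ with coefficients in $[0,1)$. For a sheaf and $A=0$, this is Arapura's $\phi(\E,D)$.

\begin{defn}
$G\tw A$ is \emph{$F$-nef} if $G\tw{A+H}$ is $F$-ample for every ample fractional divisor $H$.
\end{defn}

Nef line bundles are $F$-nef. So are the $F$-semipositive sheaves of \cite{A1}, by section 4 of that paper. The class of $F$-nef complexes is closed under extensions and the shift $[1]$, and hence under cones.

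We will need uniform control of long tensor products. The following is a version for complexes of the regularity arguments in \cite{A1,A2,Ke}. Fix a very ample line bundle $O(1)$, and let $h=\dim H^0(X,O(1))$. For $s\in\Z$, call $G$ \emph{$s$-positive} if it is represented by a possibly infinite complex of vector bundles $\cdots\to P^{-1}\to P^0$ in which $P^0,\ldots,P^{-n+1}$ are sums of line bundles $O(m)$ with $m\ge s$.

\begin{lemma}\label{lemma:positive}
\leavevmode
\begin{enumerate}
\item Let $G$ be $s$-positive and $G'$ be $s'$-positive. Then $G[1]$ is $s$-positive, $F^*G$ is $ps$-positive, $G\otimes G'$ is $(s+s')$-positive, and $S^aG$ and $\wedge^aG$ are $as$-positive.
\item For each vector bundle $\F$ there is an $s$ such that $H^i(G\otimes\F)=0$ for all $i>0$ and all $s$-positive $G$.
\item There is a constant $C$ with the following property. If $H^i(G(m))=0$ for $i>0$ and $-s\le m<h-s$, then $G$ is $(s-C)$-positive.
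\end{enumerate}
\end{lemma}

\begin{proof}
In (1) only the last assertion needs comment. The simplicial object attached to $P^\bullet$ is, in degree $r$, a sum of copies of $P^0,\ldots,P^{-r}$. For $r<n$, its $a$th symmetric or exterior power is therefore a sum of line bundles $O(m)$ with $m\ge as$.

For (2), it is enough that $H^{i+r}(P^{-r}\otimes\F)=0$ for all $r\ge0$. This follows from Serre vanishing when $r<n$, and from $i+r>n$ when $r\ge n$.

For (3), tensor $G(m)$ with the exact Koszul complex
$$0\to O(-h)\to\cdots\to H^0(O(1))\otimes O(-1)\to O_X\to0.$$
By induction on $m$, we find that $H^i(G(m))=0$ for all $i>0$ and $m\ge -s$. In particular $G$ is in degrees $\le0$. The same complex shows that $H^0(O(1))\otimes H^0(G(m-1))\to H^0(G(m))$ is onto for $m\ge h-s$. Set $P_0=H^0(G(h-s))\otimes O(s-h)$, and complete the evaluation map to a triangle $G_1\to P_0\to G$. Then $H^i(G_1(m))$ injects into $H^i(P_0(m))$ for $i>0$ and $m\ge h-s$. Choose $\rho\ge0$ so that $O(m)$ has no higher cohomology for $m\ge\rho$. It follows that $G_1$ satisfies the hypothesis with $s-h-\rho$ in place of $s$.

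Repeating this gives triangles $G_{r+1}\to P_r\to G_r$, with $G_0=G$ and every $G_r$ in degrees $\le 0$. A morphism in the derived category from a complex with terms in degrees $\le0$ to a sheaf is a map of complexes. So we may represent $G_n$ by vector bundles in degrees $\le0$ and take $n$ successive mapping cones. This represents $G$ by a complex ending in $P_{n-1}\to\cdots\to P_0$. Thus $C=n(h+\rho)$ works.
\end{proof}

\begin{cor}\label{cor:positive}
Every complex in degrees $\le0$ is $s$-positive for some $s$. For any complex $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is $F$-ample.
\item For every $s$, $F^{e*}G$ is $s$-positive for all $e\gg0$.
\item $F^{e*}G$ is $1$-positive for some $e$.
\end{enumerate}
If they hold and $H\in|O(1)|$, then $G\tw{-\epsilon H}$ is $F$-ample for all small $\epsilon\ge0$ in $\Z[1/p]$.
\end{cor}

\begin{proof}
The first assertion follows from Serre vanishing and lemma~\ref{lemma:positive} (3). That part of the lemma also gives $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ follows from the other two parts of the lemma. Finally, if $F^{e*}G$ is $2$-positive and $\epsilon\le p^{-e}$, then $(F^{e'*}G)(-p^{e'}\epsilon H)$ is $1$-positive for $e'\gg0$.
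\end{proof}

In particular, tensor products of $F$-ample complexes are $F$-ample, and $F$-ample complexes are $F$-nef.

\section{Splitting maps}\label{sec:split}

Let $\U$ be the enveloping algebra of the Lie algebroid $T$. A $\U$-module is an $O_X$-module with an integrable logarithmic connection. The $p$-curvature $\psi(v)=v^p-v^{[p]}$ is an additive map from $T$ to the center of $\U$, and $\psi(fv)=f^p\psi(v)$. Let
$$\Lambda=\bigoplus_a(\wedge^aT)[a],\qquad \B=\U\otimes_{O_X}\Lambda,$$
where the tensor product is formed along the central map $O_X\to\U$, $f\mapsto f^p$. We give $\Lambda$ the zero differential. We give $\B$ the $\U$-linear derivation sending $v\in T[1]$ to $\psi(v)$. Let $\calC$ be the derived category of sheaves of differential graded $\B$-modules. For the formalism of such categories, see \cite{St}.

Concretely, an object of $\calC$ is a complex of modules with integrable connection, together with horizontal null homotopies of the $p$-curvature which generate an action of $\Lambda$. The $p$-curvature of a tensor product is $\psi\otimes1+1\otimes\psi$. So two such objects have a tensor product over $O_X$, on which $v\in T[1]$ acts by $v\otimes1+1\otimes v$. Tensoring with an object which is a bounded complex of vector bundles is exact, and hence defines a functor on $\calC$.

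By a \emph{$\Lambda$-complex} we mean a bounded complex of vector bundles with the structure of a differential graded $\Lambda$-module. An ordinary complex is regarded as a \emph{trivial} $\Lambda$-complex, with $T$ acting by zero. If $M$ is a $\Lambda$-complex, the canonical connection on $F^*M$ has zero $p$-curvature, so $F^*M$ is an object of $\calC$. In particular $O_X=F^*O_X$ is one. Put
$$\Phi(M)=R\mathcal{H}om_\B(F^*M,O_X),\qquad h^t(M)=H^t(X,\Phi(M))=\Hom_\calC(F^*M,O_X[t]).$$
Here $\Phi(M)$ is a complex of $O_X$-modules through $f\mapsto f^p$.

\begin{lemma}\label{lemma:Phi}
\leavevmode
\begin{enumerate}
\item The functor $F^*$ from ordinary complexes to $\calC$ is fully faithful, and $\Phi(E)=E^*$ for an ordinary complex $E$.
\item $\Phi(\Lambda\otimes E)=K\otimes E^*$ for an ordinary complex $E$. The augmentation $\Lambda\to O_X$ induces the natural map $O_X\to K$.
\end{enumerate}
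\end{lemma}

\begin{proof}
Locally choose \'etale coordinates $x_1,\ldots,x_n$, each of which is a unit or an equation of a component of $D$, such that the $\theta_i=x_i\partial/\partial x_i$ form a basis of $T$. Then $\U=O_X\otimes_kk[\theta_1,\ldots,\theta_n]$, and the $\psi(\theta_i)=\theta_i^p-\theta_i$ form a regular sequence. Hence $\B\to\bar\U=\U/\psi(T)\U$ is a quasi-isomorphism, and $\calC$ is equivalent to the derived category of $\bar\U$-modules. Locally $O_X\cong\bar\U\varepsilon$, where $\varepsilon=\prod(1-\theta_i^{p-1})$ is idempotent. So $O_X$ is locally projective over $\bar\U$. Its endomorphisms are the horizontal functions, that is, the $p$th powers. Therefore $R\mathcal{H}om_\B(F^*E,F^*E')=E^*\otimes E'$, which proves (1).

Since $\psi$ kills $F^*E$, we have $F^*(\Lambda\otimes E)=\B\otimes_\U F^*E$. This tensor product is already derived, because $\B$ is a bounded complex of locally free $\U$-modules. By adjunction,
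$$\Phi(\Lambda\otimes E)=R\mathcal{H}om_\U(F^*E,O_X).$$
The Spencer resolution identifies the right side with the logarithmic de Rham complex of $F^*E^*$, which is $K\otimes E^*$. For $E=O_X$, the augmentation is adjoint to the identity, which corresponds to the section $1$ of $K$.
\end{proof}

Now let $Q=[Q^{-1}\xrightarrow{u}Q^0]$ be a complex of vector bundles. Let $\alpha:T\to Q$ be a map of complexes, that is, a map $T\to Q^0$. Consider the differential graded algebra
$$R=R(Q)=\bigoplus_{a,b}(\wedge^aQ^0\otimes\Gamma^bQ^{-1})[a+2b],\qquad d(y^{[b]})=u(y)\,y^{[b-1]}.$$
It is graded by the weight $a+b$. By (S1) and (S3), its part of weight $m$ is
\begin{equation}\label{eq:Rm}
R_m\cong(\wedge^mQ)[m]\cong S^m(Q[1]).
\end{equation}
The map $\alpha$ makes $R$ a $\Lambda$-algebra. We write $R_{\le m}$ and $\Lambda_{\le m}$ for the quotients by the parts of weight $>m$. These are $\Lambda$-complexes.

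\begin{defn}
$\alpha$ is a \emph{splitting map} if, for every $m$, the augmentation $F^*R_{\le m}\to O_X$ has a right inverse in $\calC$.
\end{defn}

\begin{thm}\label{thm:decomp}
If $\alpha$ is a splitting map, then for every $m$ there is an isomorphism
$$F^*R_{\le m}\cong F^*R_0\oplus F^*R_1\oplus\cdots\oplus F^*R_m$$
in $\calC$, where the $\Lambda$-complexes $R_0,\ldots,R_m$ are trivial.
\end{thm}

\begin{proof}
A right inverse gives a map of differential graded $\B$-modules $\tau:P\to F^*R_{\le m}$ whose composite $q:P\to O_X$ with the augmentation is a quasi-isomorphism. Let $M$ be a differential graded $R_{\le m}$-module which is a bounded complex of vector bundles, and let $M^\circ$ be the underlying trivial $\Lambda$-complex. Multiplication $R_{\le m}\otimes M^\circ\to M$ is $\Lambda$-linear. So we get a map of $\B$-modules
$$\tau_M:P\otimes F^*M^\circ\xrightarrow{\tau\otimes1}F^*(R_{\le m}\otimes M^\circ)\to F^*M.$$
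It is natural in $M$, and its source and target are exact functors of $M$. If the elements of positive weight kill $M$, then $\tau_M=q\otimes1$ is a quasi-isomorphism. The weight filtration of $M=R_{\le m}$ has quotients of this kind, so $\tau_M$ is a quasi-isomorphism for this $M$ too. Its source is quasi-isomorphic to $F^*M^\circ=\bigoplus_{w\le m} F^*R_w$.
\end{proof}

Next we give ways of recognizing splitting maps. Let $\kappa=\kappa(X,D)\in H^2(X,T)$ be the class of the triangle
$$O_X\to\tau_{\le1}K\to\Omega^1[-1]$$
given by the Cartier isomorphism. Up to sign, it is the obstruction to lifting $(X,D)$ to $W_2(k)$ \cite[3.5, 4.2]{DI}. Part (3) below rests on the same symmetrization as \cite{DI}. Achinger and Suh \cite{AS} used this to recover truncations of $K$ from $\kappa$ without assuming a lifting.

\begin{prop}\label{prop:criteria}
\leavevmode
\begin{enumerate}
\item $T\to0$ is a splitting map.
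\item The identity of $T$ is a splitting map if and only if $(X,D)$ is log HT-split.
\item If $p\ge n$, then $\alpha$ is a splitting map if and only if $\alpha(\kappa)=0$ in $H^2(X,Q)$.
\item Let $(Y,D_Y)$ be a smooth projective log HT-split pair, and $f:X\to Y$ a morphism with $f^{-1}(D_Y)\subseteq D$ as sets. Then $df:T\to f^*T_Y(-\log D_Y)$ is a splitting map.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) we have $R=O_X$, so there is nothing to prove.

In (2) we have $R=\Lambda$. The object $F^*\Lambda$ is an iterated extension of pullbacks of trivial $\Lambda$-complexes. By lemma~\ref{lemma:Phi} (1), the augmentation $F^*\Lambda\to O_X$ is therefore isomorphic to the pullback of a morphism $E\to O_X$ of ordinary complexes. By lemma~\ref{lemma:Phi} (2), the dual of this morphism is $O_X\to K$. This proves (2).

For (3), the sequence $0\to T[1]\to\Lambda_{\le1}\to O_X\to0$ defines a class
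$$\kappa'\in\Hom_\calC(O_X,F^*T[2])=H^2(X,T).$$
We first check that $\kappa'=\pm\kappa$. Since $\Phi((\wedge^aT)[a])=\Omega^a[-a]$, we have $\Phi(\Lambda_{\le1})=\tau_{\le1}K$. So it is enough to see that the resulting isomorphism $\mathcal H^1(K)\to\Omega^1$ is the Cartier operator, up to sign. This isomorphism sends a local morphism $F^*\Lambda\to O_X[1]$ to the map it induces on $\mathcal H^{-1}=F^*T$. Use the coordinates of lemma~\ref{lemma:Phi}. Let $e_i\in\Lambda$ correspond to $\theta_i$, and let $s_i$ be the generators of the Spencer resolution $Sp\to O_X$ with $ds_i=\theta_i$. In the resolution $\B\otimes_\U Sp$ of $F^*\Lambda$, the element $e_i-(\theta_i^{p-1}-1)s_i$ is a cycle lifting $e_i$. The cocycle $d\log x_l$ takes the value $\delta_{il}$ on it. The Cartier operator also sends the class of $d\log x_l$ to $d\log x_l$, so $\kappa'=\pm\kappa$.

The extension $0\to Q[1]\to R_{\le1}\to O_X\to0$ is induced from $\Lambda_{\le1}$ by $\alpha$. Hence $F^*R_{\le1}\to O_X$ has a right inverse if and only if $\alpha(\kappa)=0$. Suppose that it has one. By tensoring repeatedly, we get a right inverse of $F^*(R_{\le1}^{\otimes m})\to O_X$. Let $m<p$. The coproduct of $R$, for which $Q[1]$ is primitive, gives a $\Lambda$-linear map from $R_{\le m}$ to the invariants of the symmetric group in $R_{\le1}^{\otimes m}$. In weight $w\le m$, it is the symmetrization map from $R_w$ to the symmetric tensors in $Q[1]^{\otimes w}$. So it is an isomorphism. Averaging over the symmetric group now gives a $\Lambda$-linear map $R_{\le1}^{\otimes m}\to R_{\le m}$ compatible with augmentations. Thus $F^*R_{\le m}\to O_X$ has a right inverse for all $m<p$, and in particular for $m\le n-1$. For $m\ge n$, the obstruction to lifting a right inverse from $R_{\le m-1}$ to $R_{\le m}$ lies in $H^1(X,R_m)$. This group is zero because $R_m$ is in degrees $\le -n$.

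For (4), the pullback of a differential graded $\B_Y$-module is a differential graded $\B$-module. Indeed, we take the pulled back connection and let $T[1]$ act through $df$. This is legitimate because $p$-curvature is compatible with pullback. Deriving gives a functor $Lf^*:\calC_Y\to\calC$. Since $\B_Y$ is a bounded complex of flat $O_Y$-modules, K-flat $\B_Y$-modules are K-flat over $O_Y$. Therefore $Lf^*=f^*$ on objects which are bounded complexes of vector bundles. Here $R=f^*\Lambda_Y$. So $Lf^*$ carries a right inverse of $F^*\Lambda_Y\to O_Y$, which exists by (2), to a right inverse of $F^*R\to O_X$.
\end{proof}

\section{The main vanishing theorem}\label{sec:main}

Put $g(i)=i/2$ for $i$ even and $g(i)=(i-1)/2+1/p$ for $i$ odd, so that $c(i,j)=j+g(i)$.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n$ over a perfect field of characteristic $p>0$, with a reduced simple normal crossing divisor $D$. Let $W$ be the cone of a splitting map $T\to Q$, and let $A$ be a nef fractional divisor such that $W\tw A$ is $F$-nef. For $i,j\ge0$, put $c=c(i,j)$ if $W\cong V[1]$ for a vector bundle $V$, and $c=i+2j$ otherwise. Then for every coherent sheaf $\E$,
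$$H^{n-i}(X,\Omega_X^{n-j}(\log D)(-D)\otimes\E)=0\quad\text{for } i+j<n-\phi(\E\tw{-cA},D).$$
In particular, if $W$ is $F$-nef, then (\ref{eq:arapura}) holds for every $\E$.
\end{thm}

\begin{remark}
If $(X,D)$ lifts to $W_2(k)$ and $p\ge n$, we can take $Q=T$, $W=0$ and $A=0$ by proposition~\ref{prop:criteria} (3). This recovers the main theorem of \cite[section 8]{A1}. To allow normal crossings which are not simple, read sections \ref{sec:split} and \ref{sec:main} in the \'etale topology.
\end{remark}

We need two lemmas. The first takes the place of the inductive step in \cite{A1}. Put
$$W_{a,b}=S^aW\otimes(\wedge^bW)[b].$$
This complex is in degrees $\le-b$. If $W\cong V[1]$, then $W_{a,b}\cong(\wedge^aV\otimes\Gamma^bV)[a+2b]$.

\begin{lemma}\label{lemma:step}
Let $E$ be a complex in degrees $\le0$, and let $B$ be an integral divisor with $0\le B\le(p-1)D$. If $\Ext^{t-j}(E,\Omega^j)\ne0$, then
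$$\Ext^{t-j'}\big(F^*(E\otimes W_{a,b})(-B),\,\Omega^{j'}\big)\ne0$$
for some $0\le a\le j$, $0\le b\le t$ and $j'\ge0$.
\end{lemma}

\begin{proof}
We may replace $Q$ by $Q\oplus[T\xrightarrow{1}T]$ and $\alpha$ by $(\alpha,1)$. Indeed, the projection to $Q$ induces a quasi-isomorphism of cones, and by (\ref{eq:Rm}) it induces $\Lambda$-linear quasi-isomorphisms on the $R_{\le m}$. So assume that $T$ is a subbundle of $Q^0$, and take $W=[Q^{-1}\to Q^0/T]$.

The hypothesis forces $j\le t$. By lemma~\ref{lemma:Phi} (1), it says that $h^t(S^j(T[1])\otimes E)\ne0$, the $\Lambda$-complex being trivial. Apply (S2) to the triangle $W\to T[1]\to Q[1]$. By (\ref{eq:Rm}), there is an $a\le j$ with
$$h^t(R_{j-a}\otimes S^aW\otimes E)\ne0.$$
By theorem~\ref{thm:decomp}, this group is a direct summand of $h^t(R_{\le t}\otimes S^aW\otimes E)$.

Filter $R$ by the differential graded $\Lambda$-submodules $\Lambda\cdot(R_0\oplus\cdots\oplus R_b)$. Locally $R\cong\Lambda\otimes R(W)$ as graded algebras, so the $b$th quotient is
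$$\Lambda\otimes R(W)_b\cong\Lambda\otimes(\wedge^bW)[b],$$
with $\Lambda$ acting on the first factor. The induced filtration of $R_{\le t}$ has quotients $\Lambda_{\le t-b}\otimes(\wedge^bW)[b]$ for $0\le b\le t$. Hence, for some $b$,
$$h^t(\Lambda_{\le t-b}\otimes G)\ne0,\qquad G=E\otimes W_{a,b}.$$
Since $G$ is in degrees $\le-b$, the kernel of $\Lambda\otimes G\to\Lambda_{\le t-b}\otimes G$ is an iterated extension of trivial $\Lambda$-complexes in degrees $\le-t-1$. Thus $h^{t-1}$ of the kernel vanishes. It follows from lemma~\ref{lemma:Phi} (2) that
$$\Ext^t(G,K)=h^t(\Lambda\otimes G)\ne0.$$

For $0\le B\le(p-1)D$, the inclusion $K\to F_*(\Omega^\bullet(B))$ is a quasi-isomorphism \cite[3.3]{Ha}. Filtering the latter complex by its terms, we find a $j'$ such that
$$\Ext^{t-j'}\big(G,F_*(\Omega^{j'}(B))\big)\ne0.$$
The lemma follows by adjunction.
\end{proof}

\begin{lemma}\label{lemma:weights}
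Let $(j_r,a_r,b_r)_{r\ge0}$ be nonnegative integers with $j_0=j$ and $a_r\le j_r$. Put $t=i+j$ and $\sigma=\sum_r(a_r+b_r)p^{-r}$.
\begin{enumerate}
\item If $j_r+\sum_{s<r}b_s\le t$ for all $r$, then $\sigma\le i+2j$.
\item If $\sum_r(a_r+2b_r)\le t$, then $\sigma\le c(i,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $u_r=t-\sum_{s<r}b_s$. Then $0\le a_r\le u_r\le t$ and $b_r=u_r-u_{r+1}$. Hence
$$\sigma\le j+b_0+\sum_{r\ge1}(2u_r-u_{r+1})2^{-r}=j+b_0+u_1=j+t.$$
For (2), we have
$$\sigma\le a_0+b_0+\frac{t-a_0-2b_0}{p}\le a_0+g(t-a_0)\le j+g(i).$$
The second inequality holds because the expression on its left is nondecreasing in $b_0$, and $2b_0\le t-a_0$. The third holds because $a_0\le j$ and $g(m+1)\le g(m)+1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Put $t=i+j$ and $l=\phi(\E\tw{-cA},D)$, so that $t<n-l$. Choose $\Delta$ with $l=\phi(\E\tw{-cA-\Delta})$, and expand its coefficients in base $p$:
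$$\Delta=\sum_{r\ge0}p^{-r-1}B_r,\qquad 0\le B_r\le(p-1)D.$$
The sum is finite. The twist $\E[l]\tw{-cA-\Delta}$ is $F$-ample. By corollary~\ref{cor:positive}, it stays so if we add a small positive multiple of a hyperplane section to $A$. So we may assume that $A$ is ample and that $W\tw A$ is $F$-ample.

Suppose that the group in the theorem is nonzero. By Serre duality, $\Ext^{t-j}(\E,\Omega^j)\ne0$. Start with $E_0=\E$ and $j_0=j$, and apply lemma~\ref{lemma:step} repeatedly. We obtain nonnegative integers $j_r,a_r,b_r$ with $a_r\le j_r$, and complexes
$$E_{r+1}=F^*(E_r\otimes W_{a_r,b_r})(-B_r),$$
such that
\begin{equation}\label{eq:nonzero}
\Ext^{t-j_r}(E_r,\Omega^{j_r})\ne0\quad\text{for all } r.
\end{equation}
The complex $E_r$ is in degrees $\le-\sum_{s<r}b_s$. So (\ref{eq:nonzero}) forces $j_r+\sum_{s<r}b_s\le t$, and in particular $a_r,b_r\le t$. If $W\cong V[1]$, then $E_r$ is in degrees $\le-\sum_{s<r}(a_s+2b_s)$, and (\ref{eq:nonzero}) forces $\sum_s(a_s+2b_s)\le t$. In either case, lemma~\ref{lemma:weights} gives
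\begin{equation}\label{eq:budget}
\sum_r(a_r+b_r)p^{-r}\le c.
\end{equation}

For $e\gg0$ we can write
\begin{equation}\label{eq:Ee}
E_e=(F^{e*}\E)(-p^e(cA+\Delta))\otimes G_e,\qquad
G_e=O_X(p^ecA)\otimes\bigotimes_{r<e}F^{(e-r)*}W_{a_r,b_r}.
\end{equation}
We claim that $G_e$ is $s$-positive for some $s$ independent of $e$. By corollary~\ref{cor:positive}, there is a $u\ge1$ such that $p^uA$ is integral and both $O_X(p^uA)$ and $(F^{u*}W)(p^uA)$ are $0$-positive. By lemma~\ref{lemma:positive} (1),
$$(F^{v*}W_{a,b})\big((a+b)p^vA\big)$$
is then $0$-positive for all $a,b$ and all $v\ge u$. Twist each factor of $G_e$ with $r\le e-u$ in this way. What remains of $O_X(p^ecA)$ is $O_X(xA)$, where
$$x=p^ec-\sum_{r\le e-u}(a_r+b_r)p^{e-r}.$$
By (\ref{eq:budget}), and since $pc\in\Z$, this is a nonnegative multiple of $p^u$ when $e>u$. So $O_X(xA)$ is $0$-positive. There are fewer than $u$ other factors, and they belong to the finite set of complexes $F^{v*}W_{a,b}$ with $v<u$ and $a,b\le t$. Each of these is $s'$-positive for some $s'\in\Z$. This proves the claim.

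Since $\E[l]\tw{-cA-\Delta}$ is $F$-ample, (\ref{eq:Ee}) and corollary~\ref{cor:positive} show that $E_e[l]$ is $s_e$-positive with $s_e\to\infty$. By lemma~\ref{lemma:positive} (2), for $e\gg0$ we have
$$H^m(X,E_e\otimes\Omega^b(-D))=0\quad\text{for all } m>l\text{ and all } b.$$
But the group (\ref{eq:nonzero}) with $r=e$ is dual to $H^{n-t+j_e}(X,E_e\otimes\Omega^{n-j_e}(-D))$, and $n-t+j_e>l$. This is a contradiction.
\end{proof}

\section{Some applications}

We first give two situations in which Arapura's conclusion holds with no correction.

\begin{cor}\label{cor:kappa}
Suppose that $p\ge n$. Then (\ref{eq:arapura}) holds for all $\E$ in either of the following cases.
\begin{enumerate}
\item There is an exact sequence of vector bundles $0\to T\to Q\to W\to0$, with $W$ $F$-nef, such that $\kappa$ comes from $H^1(X,W)$.
\item There is a map of vector bundles $V\to T$, with $\phi(V)\le1$, such that $\kappa$ comes from $H^2(X,V)$.
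\end{enumerate}
\end{cor}

\begin{proof}
In the second case take $Q=[V\to T]$, so that the cone $V[1]$ is $F$-ample. In both cases $T\to Q$ is a splitting map by proposition~\ref{prop:criteria} (3).
\end{proof}

The next corollary has no restriction on $p$. The pair $(Y,D_Y)$ may, for instance, be liftable of dimension at most $p$, or have $Y$ quasi-$F$-split \cite[Theorem B]{IY}.

\begin{cor}\label{cor:sub}
Let $(Y,D_Y)$ be a smooth projective log HT-split pair. Then (\ref{eq:arapura}) holds for all coherent sheaves on $X$ in either of the following cases.
\begin{enumerate}
\item $X\subseteq Y$ is a smooth subvariety transverse to the strata of $D_Y$, its normal bundle is $F$-nef, and $D=D_Y|_X+D'$, where the components of $D'$ are nef. The condition on the normal bundle holds for complete intersections of nef divisors.
\item $D_Y=0$, $D=0$, and $X$ is a smooth hypersurface
$$z^m+s_1z^{m-1}+\cdots+s_m=0,\qquad s_r\in H^0(Y,L^r),$$
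in the total space of a nef line bundle $L$ on $Y$. The cover $X\to Y$ may be wildly ramified or inseparable.
\end{enumerate}
\end{cor}

\begin{proof}
Let $f:X\to Y$ be the natural map. By proposition~\ref{prop:criteria} (4), it is enough to see that the cone of $df$ is $F$-nef. In case (1), it is an extension of the normal bundle by the sum of the sheaves $O_C(C)$, where $C$ runs over the components of $D'$. Each $O_C(C)$ is the cone of the map $O_X\to O_X(C)$ of nef line bundles. In case (2), it is the cone of the map $f^*L\to f^*L^m$ given by the derivative of the equation with respect to $z$.
\end{proof}

The splitting map $T\to0$ gives a statement about every pair.

\begin{cor}\label{cor:all}
Let $(X,D)$ and $p$ be arbitrary, and let $A$ be a nef fractional divisor such that $T[1]\tw A$ is $F$-nef. Then
$$H^{n-i}(X,\Omega_X^{n-j}(\log D)(-D)\otimes\E)=0\quad\text{for } i+j<n-\phi(\E\tw{-c(i,j)A},D).$$
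In particular, let $L$ be a line bundle, and $\Delta$ a $\Q$-divisor supported on $D$ with coefficients in $[0,1)$. If $i+j<n$ and $L-\Delta-c(i,j)A$ is ample, then
$$H^i(X,\Omega_X^j(\log D)\otimes L^{-1})=0.$$
\end{cor}

\begin{proof}
The first statement follows from proposition~\ref{prop:criteria} (1) and theorem~\ref{thm:main}. For the second, perturb $\Delta$ so that its coefficients lie in $\Z[1/p]$, and use Serre duality.
\end{proof}

The hypothesis on $A$ holds whenever $\phi(T\tw A)\le1$, and therefore for any large multiple of an ample divisor. For $D=0$ and $(i,j)=(1,0)$, the last statement is a consequence of the description, by Tango \cite{T} and Mukai \cite{Mu}, of the kernel of Frobenius on $H^1(X,L^{-1})$.

\begin{ex}\label{ex:nonlift}
For every $p$ and every $n\ge2$, we construct an $X$ over $k=\bar{\mathbb F}_p$ which does not lift to $W_2(k)$, but for which $T_X[1]$ is $F$-nef. Thus (\ref{eq:arapura}) holds on $X$ with $D=0$, although its de Rham complex does not decompose.

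Let $C$ be a supersingular elliptic curve with an endomorphism $\Pi$ such that $\Pi^2=-p$, and let $Y=C^n$. Choose very ample line bundles $L_1,\ldots,L_r$ generating the N\'eron--Severi group of $Y$, a prime $\ell\ne p$, and general divisors $D_i\in|L_i^\ell|$. Put $D_Y=\sum D_i$. Let $f:X\to Y$ be the fiber product of the corresponding cyclic covers of degree $\ell$. Then $X$ is smooth, and the cone of $T_X\to f^*T_Y$ is a sum of cones of maps $f^*L_i\to f^*L_i^\ell$. Since $T_Y$ is trivial, $T_X[1]$ is $F$-nef.

The classes $\kappa$ are compatible with pullback of forms, and $f^*T_Y(-\log D_Y)$ is the logarithmic tangent bundle of $X$ along the ramification divisor. So $\kappa(X,0)$ is the image of $\kappa(Y,D_Y)$ under $T_Y(-\log D_Y)\to f_*T_X$. This map is the inclusion of the $\mu_\ell^r$-invariants, and hence is split. It remains to see that $(Y,D_Y)$ does not lift.

Suppose that it does. The lift of $Y$ is an abelian scheme \cite[6.14]{M2}. The obstruction to lifting a line bundle is additive, with values in a $k$-vector space, so all the $L_i$ lift. Every symmetric homomorphism $Y\to Y^\vee$ comes from a line bundle \cite[sections 20, 23]{M1}, so all of these lift. Using the product polarization, we conclude that all hermitian matrices in $\operatorname{End}(Y)=M_n(\operatorname{End}(C))$ lift. In terms of the matrix units, it follows that $e_{11}$ and
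$$\Pi e_{11}=e_{11}(\Pi e_{12}+\bar\Pi e_{21})(e_{12}+e_{21})$$
lift. Lifts of endomorphisms are unique, so they satisfy the same relations. The image of $e_{11}$ on the Lie algebra of the lift is free of rank one over $W_2(k)$, and $\Pi e_{11}$ acts on it by a square root of $-p$. But $W_2(k)$ contains no such element.
\end{ex}

\section{Sharpness}

In this section $k$ is algebraically closed and $D=0$.

\begin{thm}\label{thm:sharp}
For every $p$ and every $n\ge1$, there is a smooth projective variety $X$ of dimension $n$ with an ample line bundle $M$ such that $T_X[1]\otimes M^p$ is $F$-nef and
$$H^i(X,\Omega_X^j\otimes M^{-p\,c(i,j)})\ne0\quad\text{for all } i,j\ge0\text{ with } i+j<n.$$
\end{thm}

\begin{remark}
Take $O_X(A)=M^p$ and $\E=M^{p\,c(i,j)}$. Then $\E\tw{-c'A}$ is ample for every $c'<c(i,j)$, while $H^{n-i}(X,\Omega_X^{n-j}\otimes\E)\ne0$. So $c(i,j)$ cannot be replaced by any smaller number in theorem~\ref{thm:main} or corollary~\ref{cor:all}.
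\end{remark}

We use the Godeaux--Serre method of approximating the classifying stack of a finite group scheme, as in \cite{ABM}. The group will be a twisted form of $\alpha_p^n$ over projective space.

Let $S=\PP^n$ and $M=O_S(1)$. We also write $M$ for its pullback to any $S$-scheme. Let $\V$ be the vector group over $S$ whose sheaf of sections is $(M^{-1})^{\oplus n}$, and let $G\subset\V$ be the kernel of its relative Frobenius. Let $P\to S$ be the bundle of lines in $(O_S\oplus\V)^{\oplus(n+1)}$. It has homogeneous coordinates $(x_r,y_r)_{0\le r\le n}$, with $x_r$ a scalar and $y_r\in\V$. Let $v\in\V$ act by $y_r\mapsto y_r+x_rv$.

Let $U\subset P$ be the open set where some $x_r\ne0$. Its complement has codimension $n+1$. It is the total space of $\V\boxtimes O(1)^{\oplus(n+1)}$ over $S\times\PP^n$. By the Euler sequence, $U$ is a $\V$-torsor over the total space $Z$ of $\V\boxtimes T_{\PP^n}$. Hence $Y=U/G$ is the Frobenius twist $U\times_{Z,F}Z$, which is smooth.

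\begin{lemma}\label{lemma:Y}
The bundle $T_Y$ has a filtration whose quotients are pullbacks of
$$(M^{-p})^{\oplus n},\qquad (M^{-1})^{\oplus n}\boxtimes T_{\PP^n},\qquad T_{S\times\PP^n}.$$
The bundle $\Omega_Y^1$ has $(M^p)^{\oplus n}$ as a direct summand.
\end{lemma}

\begin{proof}
The filtration comes from the smooth maps $Y\to Z\to S\times\PP^n$. Let $q:Y\to U$ be the first projection. Its composite with $U\to Z$ factors through Frobenius, so $q^*\Omega_U^1\to\Omega_Y^1$ kills the forms coming from $Z$. It therefore induces a map $q^*\Omega^1_{U/Z}\to\Omega_Y^1$. This map splits the surjection $\Omega_Y^1\to\Omega^1_{Y/Z}=q^*\Omega_{U/Z}^1=(M^p)^{\oplus n}$.
\end{proof}

Let $\pi:P\to P/G$ be the quotient map. It is a finite homeomorphism onto a projective variety over $S$, which contains $Y$ as an open set. Let $N$ be the $d$th power of a very ample line bundle on $P/G$, with $d\gg0$. Let $X\subset P/G$ be the intersection of $\dim P-n$ general members of $|N|$. Then $X$ misses the complement of $Y$, and by Bertini's theorems it is smooth and irreducible of dimension $n$.

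Moreover $X\to S$ is finite, by the following count (compare \cite{KV}). Containing a given variety of positive dimension imposes at least $d+1$ conditions on $|N|$, and $d+1>\dim S$. So each successive general member lowers the dimension of every fiber over $S$. Since the fibers of $P/G$ have dimension $\dim P-n$, those of $X$ are finite. Thus $M$ is ample on $X$.

\begin{lemma}\label{lemma:Hi}
$H^i(X,M^{-p\,g(i)})\ne0$ for $0\le i<n$.
\end{lemma}

\begin{proof}
Put $w=p\,g(i)$. The scheme $\tilde X=\pi^{-1}X$ is a $G$-torsor over $X$, and a complete intersection of members of $|\pi^*N|$ in $P$. For $d\gg0$, Serre vanishing and duality give $H^b(P,M^u\otimes\pi^*N^{-r})=0$ for $b<\dim P$, $r\ge1$, and $u$ in any finite set fixed in advance. For such $u$, the Koszul complex shows that
$$H^b(S,M^u)\to H^b(\tilde X,M^u)$$
is bijective for $b<n$ and injective for $b=n$.

By flat descent, the cohomology of $M^{-w}$ on $X$ is computed on the simplicial scheme $\tilde X\times_SG^\bullet$. This maps to the nerve $G^\bullet$ of $G$ over $S$. Each $O_{G^m}$ is a finite sum of powers of $M$. So, for $m\le n$, we may assume that the cone of
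$$R\Gamma(G^m,M^{-w})\to R\Gamma(\tilde X\times_SG^m,M^{-w})$$
has no cohomology below degree $n$. For $m>n$ it has none below degree $-1$. The cone of the map of total complexes therefore has none below degree $n$. Hence
$$H^i(X,M^{-w})\cong H^i(S,C^\bullet\otimes M^{-w}),$$
where $C^\bullet=O_{G^\bullet}$ is the Hochschild complex of $G$.

The Hochschild complex of $\alpha_p^n$ is graded by polynomial degree, and
$$C^\bullet=\bigoplus_uC^\bullet(\alpha_p^n,k)_u\otimes M^u.$$
Thus $H^i(\alpha_p^n,k)_w\otimes H^0(S,O_S)$ is a direct summand of $H^i(X,M^{-w})$. For odd $p$, the ring $H^*(\alpha_p,k)$ is an exterior algebra on a class in $H^1$ of polynomial degree $1$, tensored with a polynomial algebra on a class in $H^2$ of polynomial degree $p$. For $p=2$ it is a polynomial algebra on the first class \cite[I.4]{J}. In both cases $H^i(\alpha_p,k)_w\ne0$, and this is a direct summand of $H^i(\alpha_p^n,k)_w$.
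\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sharp}]
By the Euler sequence, the pullback to $X$ of the tangent bundle of a projective space is the cone of a map between sums of nef line bundles. So lemma~\ref{lemma:Y} shows that $T_Y|_X\otimes M^p$ is $F$-nef. The complex $T_X[1]$ is the cone of the map from $T_Y|_X$ to the normal bundle of $X$, which is a sum of copies of $N$. Hence $T_X[1]\otimes M^p$ is $F$-nef.

Now let $i+j<n$ and $w=p\,c(i,j)=pj+p\,g(i)$. By lemma~\ref{lemma:Y}, $M^{pj}$ is a direct summand of $\Omega_Y^j$. So lemma~\ref{lemma:Hi} gives
$$H^i(X,\Omega_Y^j|_X\otimes M^{-w})\ne0.$$
The conormal sequence filters $\Omega_Y^j|_X$. One quotient is $\Omega_X^j$, and the others are sums of copies of $\Omega_X^{j-r}\otimes N^{-r}$ with $1\le r\le j$. For these $r$, the line bundle
$$M^w\otimes N^r\otimes M^{-p\,c(i,j-r)}=M^{pr}\otimes N^r$$
is ample. So $H^i(X,\Omega_X^{j-r}\otimes N^{-r}\otimes M^{-w})=0$ by corollary~\ref{cor:all}. It follows that $H^i(X,\Omega_X^j\otimes M^{-w})\ne0$.
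\end{proof}

\end{document}
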